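\documentclass[a4paper,11pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\w}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Optimal rates in the mean field limit of stochastic systems modelling grid cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noisy grid cell networks have been modelled by $N$ columns of $M$ reflected diffusions, placed on a $d$-dimensional cortex and driven by a noise with correlation length $\epsilon$. For $\alpha$-H\"older data, Carrillo, Clini and Solem proved that the empirical measure converges in Wasserstein distance at the rate $N^{-\alpha/d}+M^{-1/4}$.
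We determine the optimal rate as a function of $M$, $N$ and $\epsilon$. At positive times, for non-degenerate noise and square integrable initial data, it is
\[
N^{-\alpha/d}+(MN)^{-1/(d+4)}+\big(\epsilon^{\min(d,4)}/M\big)^{1/4}+M^{-1/3},
\]
with a logarithmic correction when $d=4$. The last term improves to $M^{-1/2}$ with more than four moments. It is absent for initial data with short range dependence, in which case one neuron per column suffices for the mean field limit as $\epsilon\to0$.
Finally, we show that every term, including the logarithm, is attained.
\end{abstract}

\section{Introduction}

Grid cells, first recorded in \cite{Hafting}, fire when an animal crosses the nodes of a hexagonal lattice covering its environment. A standard description of their network is the attractor model of \cite{BF}. A noisy version of this model, together with a Fokker--Planck equation for its average behaviour, was proposed in \cite{CHS}. Carrillo, Clini and Solem \cite{CCS} derived that equation from a system of stochastic differential equations and bounded the error made in the derivation. The present work determines the size of this error.

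In the basic example, $N$ columns of $M$ neurons are placed at the points $X_1,\dots,X_N$ of a regular grid in $Q=[0,1]^d$. The $k$th neuron of the $i$th column has activity levels $u_{ik}^\beta\geq0$, one for each orientation $\beta=1,\dots,4$, which solve
\begin{equation}\label{concrete}
du_{ik}^\beta=\Big[-u_{ik}^\beta+\phi\Big(B^\beta(X_i,t)+\frac1{4NM}\sum_{\beta',j,m}K^{\beta'}(X_i-X_j)\,u_{jm}^{\beta'}\Big)\Big]dt+\sigma\,dW_{ik}^\beta+d\ell_{ik}^\beta .
\end{equation}
Here $\phi$ is the firing rate, $B^\beta$ is an external input, $K^\beta$ is the connectivity, and $\ell_{ik}^\beta$ reflects the activity at zero. The Brownian motions $W_{ik}$ and $W_{jk}$ are correlated when $|X_i-X_j|$ is at most of order $\epsilon$. The initial data are independent in $k$, but may be correlated across the whole cortex.

Let $f_{N,M}(t)$ be the empirical measure of the points $(X_i,u_{ik}(t))\in Q\times\R^4$ and let $f(t)$ be its mean field limit. For a general class of systems with $\alpha$-H\"older dependence on the position, \cite[Theorem 2.7]{CCS} states that
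\begin{equation}\label{old}
\E\big[\w_1(f_{N,M}(t),f(t))\big]\leq C\big(N^{-\alpha/d}+M^{-1/4}\big).
\end{equation}
Clini \cite{Clini} later proved a central limit theorem in a space of distributions, for smooth coefficients and $\epsilon$ bounded away from zero; see also the survey \cite{CR}. To our knowledge \eqref{old} is the best available Wasserstein estimate for the model. Its proof applies the result of Fournier and Guillin \cite{FG} to each column separately, so it gains nothing from averaging over the columns.

We prove that, for non-degenerate noise and at any fixed time $t>0$,
\begin{equation}\label{new}
\E\big[\w_1(f_{N,M}(t),f(t))\big]\leq C\bigg(\frac1{N^{\alpha/d}}+\frac1{(MN)^{1/(d+4)}}+\Big(\frac{\omega_d(\epsilon)}{M}\Big)^{1/4}+\frac{\iota}{M^{\gamma}}\bigg),
\end{equation}
and that this is optimal for all values of $M$, $N$ and $\epsilon$. Here $\omega_d(\epsilon)=1$ for $\epsilon\geq1$, while for $\epsilon\leq1$
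\begin{equation}\label{omega}
\omega_d(\epsilon)=\epsilon^d\ \text{ if }d\leq3,\qquad \omega_4(\epsilon)=\epsilon^4\log(e/\epsilon),\qquad \omega_d(\epsilon)=\epsilon^4\ \text{ if }d\geq5 .
\end{equation}
The exponent is $\gamma=\min\{\frac12,\frac q{q+4}\}$ for initial data with $q\geq2$ moments, $q\neq4$. The factor $\iota$ is $0$ if the initial data decorrelate at distance $2\epsilon$, and $1$ otherwise.

\begin{remark}
The terms in \eqref{new} can be read as follows. The first is a quadrature error. The second is the cost of approximating a density in dimension $d+4$ by $MN$ points. For the third, think of the neurons with a given $k$ as lying on the graph of a map $Q\to\R^4$ with slope $1/\epsilon$. The $r$-neighbourhood of such a graph has volume at most of order $r^4\epsilon^{-\min(d,4)}$, and $M$ of these neighbourhoods have to cover most of the mass of $f(t)$. The last term is what remains of the sampling error in the initial data after the noise has smoothed it.
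\end{remark}

When both the noise and the initial data are independent across columns, \eqref{new} follows from the extension of \cite{FG} to independent samples with different laws, which is familiar from graphon systems (see e.g.\ \cite{CDP}). That Gaussian smoothing can bring the rate for an empirical measure to $M^{-1/2}$ was shown in \cite{GGNP}; see also \cite{CMP}. The main difficulty here is to quantify how far apart two particles are when their noises almost coincide. The coefficients are unbounded and only Lipschitz, and each visit to the boundary pushes the two particles together. We deal with this by sorting the particles according to the time elapsed since each coordinate last vanished. The other tools are classical: Sznitman's coupling \cite{Sznitman}, the multiscale and volume arguments of \cite{Dudley,DSS,FG}, and the freezing of coefficients as in \cite{FP}. The example showing that the logarithm in $\omega_4$ is needed is built from a planar Besicovitch set of the kind constructed in \cite{Keich,Bishop}.

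The paper is organized as follows. Section \ref{sec:main} contains the hypotheses and the statements. In Section \ref{sec:coupling} we compare the particles with their McKean--Vlasov counterparts. Section \ref{sec:collision} contains the key estimate on pairs of reflected diffusions, from which we deduce the upper bound in Section \ref{sec:upper}. The lower bounds are proved in Section \ref{sec:lower}.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Hypotheses and notation}

Let $d\geq1$, let $N^{1/d}$ be an integer, and let $X_1,\dots,X_N$ be the centres of the $N$ equal cubes dividing $Q=[0,1]^d$. We write $\R_+=[0,\infty)$ and denote by $\w_p$ the Wasserstein distances for the Euclidean metric. We study the general system of \cite{CCS},
\begin{equation}\label{system}
\begin{aligned}
du_{ik}^\beta&=b_\beta(X_i,t,u_{ik},f_{N,M}(t))\,dt+\sigma_\beta(X_i,t,u_{ik},f_{N,M}(t))\,dW_{ik}^\beta+d\ell_{ik}^\beta,\\
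f_{N,M}(t)&=\frac1{MN}\sum_{i=1}^N\sum_{k=1}^M\delta_{(X_i,u_{ik}(t))}.
\end{aligned}
\end{equation}
In this and all later equations the solution takes values in $\R_+^4$. The process $\ell^\beta$ is continuous and nondecreasing, starts at $0$, and increases only when the $\beta$th coordinate of the solution vanishes.

The noise is also that of \cite{CCS}. Let $\rho\geq0$ be a smooth radial mollifier supported in the unit ball, and let $\epsilon\in(0,1]$. We set $W_{ik}(t)=W_k^\epsilon(X_i,t)$, where the fields $W_k^{\epsilon,\beta}$ on $\R^d\times\R_+$ are independent, centred and Gaussian, with covariance
\[
\E\big[W_k^{\epsilon,\beta}(x,t)W_k^{\epsilon,\beta}(y,s)\big]=(t\wedge s)\,\varrho\Big(\frac{x-y}\epsilon\Big),\qquad \varrho(z)=\|\rho\|_{L^2}^{-2}\int\rho(y)\rho(y-z)\,dy .
\]
Write $1-\theta_{ij}^2$, with $\theta_{ij}\in[0,1]$, for the correlation between $W_{ik}^\beta$ and $W_{jk}^\beta$. Since $1-\varrho(z)$ is a constant multiple of $\|\rho-\rho(\cdot-z)\|_{L^2}^2$, we have
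\begin{equation}\label{theta}
c\,\frac{|X_i-X_j|}\epsilon\leq\theta_{ij}\leq C\,\frac{|X_i-X_j|}\epsilon\quad\text{if }|X_i-X_j|\leq2\epsilon,\qquad \theta_{ij}=1\quad\text{otherwise.}
\end{equation}

Fix $T,L,c_0>0$, $\alpha\in(0,1]$ and $q\in[2,\infty)\setminus\{4\}$, and put $\gamma=\min\{\frac12,\frac q{q+4}\}\in[\frac13,\frac12]$. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] Each of the coefficients $b_\beta$, $\sigma_\beta$ has the form
\[
(x,t,u,\mu)\mapsto g_0(x,t,u)+\phi\Big(\int g_1(x,y,t,u,v)\,\mu(dy,dv)\Big).
\]
Here $\phi$ is $L$-Lipschitz with $|\phi(0)|\leq L$. Both $g=g_0$ and $g=g_1$ are measurable and satisfy $|g|\leq L(1+|u|+|v|)$ and
\begin{align*}
|g(x,y,t,u,v)-g(x',y',t,u',v')|\leq{}& L\big(|x-x'|^\alpha+|y-y'|^\alpha\big)(1+|u|+|v|)\\
&+L\big(|u-u'|+|v-v'|\big).
\end{align*}
\item[(H2)] $|\sigma_\beta|\geq2c_0$ everywhere, for every $\beta$.
\item[(H3)] The arrays $(u_{ik}(0))_{i\leq N}$ are i.i.d.\ in $k$ and independent of the noise. The law of $u_{ik}(0)$ is $f_0(X_i)$, where the probability measures $f_0(x)$ on $\R_+^4$ satisfy
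\[
\int|u|^q\,f_0(x,du)\leq L,\qquad \w_2(f_0(x),f_0(y))\leq L|x-y|^\alpha\qquad(x,y\in Q).
\]
\end{itemize}
Hypothesis (H1) is that of \cite{CCS}, relaxed by the weight $1+|u|+|v|$, which accommodates the kernel $K(x-y)v$ in \eqref{concrete}. Hypothesis (H2) is the non-degeneracy condition, read componentwise, under which uniqueness for the Fokker--Planck equation is stated there. Hypothesis (H3) with $q=2$ covers the data of \cite{CCS}, which are sampled from i.i.d.\ random fields in $C^\alpha(Q;L^2(\Omega))$.

We say that the initial data have \emph{short range} if $(u_{i1}(0))_{i\in I}$ and $(u_{j1}(0))_{j\in J}$ are independent whenever $|X_i-X_j|>2\epsilon$ for all $i\in I$ and $j\in J$. Examples are deterministic data and data which are independent across columns. We set $\iota=0$ for short range data and $\iota=1$ otherwise. We write $i\sim j$ if $\iota=1$ or $|X_i-X_j|\leq2\epsilon$.

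Unless stated otherwise, the positive constants $c$ and $C$ depend only on $T,L,c_0,\alpha,q,d,\rho$. A \emph{dyadic number} is an element of $2^{\Z}$. For dyadic $r$, an \emph{$r$-cube} of $\R_+^m$ is a set $r(z+[0,1)^m)$ with $z\in\Z^m\cap\R_+^m$.

By \cite[Theorems 2.3--2.5]{CCS}, the system \eqref{system} has a pathwise unique square integrable solution. Moreover, there is a unique family $f(t,x)$, with second moments bounded on $[0,T]\times Q$, such that $f(t,x)$ is the law at time $t$ of the solution of
\begin{equation}\label{MV}
d\bar u^\beta=b_\beta(x,t,\bar u,f(t))\,dt+\sigma_\beta(x,t,\bar u,f(t))\,dW^\beta+d\bar\ell^\beta
\end{equation}
with initial law $f_0(x)$. Here $W$ is a Brownian motion and $f(t)=f(t,x,du)\,dx$. The second moments are bounded by $C$, and $f$ solves the associated Fokker--Planck equation. The proofs of these facts use only the Lipschitz and growth bounds in $(u,v)$, so the weight in (H1) does not affect them.

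Let $\bar u_{ik}$ solve \eqref{MV} with $x=X_i$, noise $W_{ik}$ and initial value $u_{ik}(0)$. We set
\[
\bar f_{N,M}(t)=\frac1{MN}\sum_{i,k}\delta_{(X_i,\bar u_{ik}(t))},\qquad \bar f_N(t)=\E\bar f_{N,M}(t)=\frac1N\sum_i\delta_{X_i}\otimes f(t,X_i).
\]

If $U=Y+\ell$ is the reflection at zero of a real path $Y$, then $\ell(t)=\sup_{s\leq t}Y(s)^-$ by Skorokhod's formula. Hence
\begin{equation}\label{skorokhod}
\sup_{[0,t]}|U-\tilde U|\leq2\sup_{[0,t]}|Y-\tilde Y|,\qquad |U(t)-U(s)|\leq2\sup_{[s,t]}|Y-Y(s)| .
\end{equation}
The usual estimates based on the Burkholder--Davis--Gundy (BDG) inequality and Gr\"onwall's lemma therefore apply to the reflected equations. For instance, solve \eqref{MV} at $x$ and at $y$ with the same Brownian motion and optimally coupled initial data. This gives
\begin{equation}\label{holder}
\w_2(f(t,x),f(t,y))\leq C|x-y|^\alpha,\qquad\text{and hence}\qquad \w_1(\bar f_N(t),f(t))\leq CN^{-\alpha/d}.
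\end{equation}

\subsection{Main results}

We begin with the error for individual particles. For $\iota=1$ this is the rate of \cite[Theorem 2.6]{CCS}.

\begin{theorem}[Mean squared error for the particles]\label{thm:particles}
Under (H1) and (H3),
\[
\max_{i,k}\E\Big[\sup_{t\leq T}|u_{ik}(t)-\bar u_{ik}(t)|^2\Big]^{1/2}\leq C\bigg(\frac1{N^{\alpha/d}}+\Big(\frac{N^{-1}+\epsilon^d+\iota}{M}\Big)^{1/2}\bigg).
\]
\end{theorem}

The next statement is our main result. The function $\omega_d$ is defined in \eqref{omega}.

\begin{theorem}[Rate of convergence for the empirical measure]\label{thm:upper}
Under (H1)--(H3), for all $M$, $N$, $\epsilon$ and all $t\in(0,T]$,
\[
\E\big[\w_1(f_{N,M}(t),f(t))\big]\leq C\bigg(\frac1{N^{\alpha/d}}+\frac1{(MN)^{1/(d+4)}}+\Big(\frac{\omega_d(\epsilon/\sqrt t)}{M}\Big)^{1/4}+\iota\min\Big\{\frac1{M^{1/4}},\frac{\sqrt t}{(Mt^2)^\gamma}\Big\}\bigg).
\]
\end{theorem}

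For fixed $t>0$ this is \eqref{new}. Since $(MN)^{-1/(d+4)}\leq\max\{M^{-1/4},N^{-1/d}\}$ and $\omega_d\leq1$, it also contains \eqref{old}, uniformly in $t$. As an example, take $d=2$, $\alpha=1$, $N=M$ and $\epsilon\leq N^{-1/2}$. For the initial data of \cite{CCS}, the rate improves from $M^{-1/4}$ to $M^{-1/3}$.

We give two lower bounds. The first applies to every system.

\begin{theorem}[Lower bounds for a given system]\label{thm:lower}
Assume (H1)--(H3) and fix $t\in(0,T]$. With $c>0$ depending also on $t$,
\begin{equation}\label{low1}
\E\big[\w_1(f_{N,M}(t),f(t))\big]\geq c\big(N^{-1/d}+(MN)^{-1/(d+4)}\big).
\end{equation}
If in addition $\alpha=1$ and $\E|u_{i1}(0)-u_{j1}(0)|^2\leq L^2|X_i-X_j|^2/\epsilon^2$ for all $i,j$, then also
\begin{equation}\label{low2}
\E\big[\w_1(f_{N,M}(t),f(t))\big]\geq c\,\big(\epsilon^{d\wedge4}/M\big)^{1/4}.
\end{equation}
\end{theorem}

In particular, let $\alpha=1$ and let the initial data be deterministic. Then for $d\neq4$ and fixed $t>0$, every system satisfying (H1)--(H3) obeys the two-sided estimate
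\[
\E\big[\w_1(f_{N,M}(t),f(t))\big]\asymp N^{-1/d}+(MN)^{-1/(d+4)}+\big(\epsilon^{d\wedge4}/M\big)^{1/4}.
\]
For such data, and in every dimension, the left hand side tends to zero if and only if $N\to\infty$ and $\epsilon/M\to0$. The choice $M=1$ is allowed.

The second lower bound shows that no better estimate than \eqref{new} holds uniformly over the class (H1)--(H3).

\begin{theorem}[Optimality of the rate]\label{thm:optimal}
Let $b=0$ and $\sigma_\beta=1$, and fix $t>0$. There are $L,c>0$, depending only on $t,\alpha,q,d,\rho$, with the following property. For all $M$, $N$ and $\epsilon$ there are initial data satisfying (H3) for which
\[
\E\big[\w_1(f_{N,M}(t),f(t))\big]\geq c\bigg(\frac1{N^{\alpha/d}}+\frac1{(MN)^{1/(d+4)}}+\Big(\frac{\omega_d(\epsilon)}{M}\Big)^{1/4}+\frac1{M^{\gamma}}\bigg).
\]
\end{theorem}

\begin{remark}
Both (H2) and $t>0$ are needed to improve on \eqref{old}. Let $u_{ik}(0)=\xi_k$, with $\xi_k$ uniform on $[0,1]^4$. If $t=0$, or if $b=\sigma=0$, then the $u$-marginal of $f_{N,M}(t)$ has $M$ atoms while that of $f(t)$ is uniform. The distance is then at least $cM^{-1/4}$, whatever $N$ and $\epsilon$ are.
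\end{remark}

\begin{remark}
Two borderline questions are not settled here. For $q=4$ we only obtain the exponents $\gamma<\frac12$, by lowering $q$. For $d=4$ and under the additional assumptions of \eqref{low2}, the $\epsilon$-dependent terms in our upper and lower bounds differ by the factor $\log^{1/4}(e/\epsilon)$. We also make no claim of optimality for the dependence on $t$ as $t\to0$.
\end{remark}

\section{Error estimates for the particles}\label{sec:coupling}

In this section we follow the coupling argument of \cite[Section 5]{CCS}, with a finer count of the correlated pairs.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:particles}}]
Let $\Delta(t)=\max_{i,k}\E\sup_{s\leq t}|u_{ik}(s)-\bar u_{ik}(s)|^2$. By \eqref{skorokhod}, BDG and (H1),
\[
\Delta(t)\leq C\int_0^t\big(\Delta(s)+\mathcal R(s)\big)\,ds,\qquad \mathcal R(s)=\max\,\E\Big|\int g_1(X_i,y,s,\bar u_{ik}(s),v)\,(\bar f_{N,M}-f)(s,dy,dv)\Big|^2 .
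\]
The maximum is over $i$, $k$ and the eight kernels $g_1$. Fix these and omit $s$ from the notation. By (H1) and \eqref{holder}, replacing $f$ with $\bar f_N$ changes the integral by at most $CN^{-\alpha/d}(1+|\bar u_{ik}|)$. After this replacement the integral equals $\frac1{MN}\sum_{j,m}\xi_{jm}$, where
\[
\xi_{jm}=g_1(X_i,X_j,\bar u_{ik},\bar u_{jm})-\int g_1(X_i,X_j,\bar u_{ik},v)\,f(X_j,dv),\qquad \E\xi_{jm}^2\leq C .
\]

Call $(j,m)$ and $(j',m')$ neighbours if $m=m'$ and $j\sim j'$. The largest number $D$ of neighbours of an index satisfies $D\leq N$ and $D\leq C(1+N\epsilon^d+\iota N)$. If $(j,m)$ is a neighbour of neither $(i,k)$ nor $(j',m')$, then $\bar u_{jm}$ is independent of $(\bar u_{ik},\bar u_{j'm'})$, and so $\E[\xi_{jm}\xi_{j'm'}]=0$. By symmetry, this expectation vanishes unless the two indices are neighbours of each other or are both neighbours of $(i,k)$. There are at most $MND+D^2\leq2MND$ such pairs. Thus $\mathcal R\leq C(N^{-2\alpha/d}+D/(MN))$, and Gr\"onwall's lemma concludes the proof.
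\end{proof}

\section{Collision estimates for reflected diffusions}\label{sec:collision}

In this section we bound the probability that two McKean--Vlasov particles with correlated noises end in the same small cube. We call a process $U$ \emph{admissible} if it solves \eqref{MV}, for some $x\in Q$, from a deterministic point $u_0\in\R_+^4$. Thus
\[
dU^\beta=\bar b_\beta(s,U)\,ds+\bar\sigma_\beta(s,U)\,dW^\beta+d\ell^\beta,
\]
where the coefficients are deterministic, $C$-Lipschitz in $u$ and bounded by $C(1+|u|)$, and $|\bar\sigma_\beta|\geq2c_0$. Conditionally on the initial data, each $\bar u_{ik}$ is admissible.

Fix $t\in(0,T]$ and $\eta=1/100$. The constants below do not depend on $t$, $x$ or $u_0$. With the convention $\sup\emptyset=0$, define
\[
\Gamma(U)=\sup_{0\leq s<s'\leq1}\frac{|U(ts')-U(ts)|}{\sqrt t\,(s'-s)^{1/2-\eta}},\qquad H^\beta(U)=1-\frac1t\sup\{s\in[0,t]:U^\beta(s)=0\}.
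\]
So $tH^\beta$ is the time elapsed since the $\beta$th coordinate last vanished. In particular,
\begin{equation}\label{nearboundary}
U^\beta(t)\leq\sqrt t\,\Gamma\,(H^\beta)^{1/2-\eta}\qquad\text{if }H^\beta<1 .
\end{equation}

\begin{lemma}[One particle estimates]\label{lem:one}
If $U$ is admissible, $p\geq1$ and $h\in(0,1]$, then
\[
\E[\Gamma^p]\leq C_p(1+|u_0|)^p,\qquad \p(H^\beta<h)\leq C(1+|u_0|)^{1/2}h^{1/12}.
\]
\end{lemma}

\begin{proof}
By \eqref{skorokhod}, BDG and Gr\"onwall's lemma, $\|U(s')-U(s)\|_{L^p}\leq C_p(1+|u_0|)|s'-s|^{1/2}$ for every $p$. Kolmogorov's criterion, applied to $s\mapsto U(ts)/\sqrt t$, gives the first bound.

For the second, let $s_0=t(1-h^{1/3})$ and
\[
G=\sup_{s\in[s_0,t]}\int_s^t\bar\sigma_\beta(s',U(s_0))\,dW^\beta(s').
\]
Condition on the past at time $s_0$ and reverse time. Then $G$ is the maximum of a Brownian motion over a time interval of length at least $4c_0^2th^{1/3}$. Hence $\p(G\leq y\sqrt t)\leq Cyh^{-1/6}$ for $y>0$.

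Since $U^\beta\geq0$ and $\ell^\beta$ is nondecreasing, $U^\beta(t)\geq\int_s^t\bar b_\beta\,ds'+\int_s^t\bar\sigma_\beta\,dW^\beta$ for all $s\leq t$. Therefore $G\leq U^\beta(t)+\mathcal E$, where
\[
\mathcal E=\int_{s_0}^t|\bar b_\beta(s,U(s))|\,ds+2\sup_{s\in[s_0,t]}\Big|\int_{s_0}^s\big(\bar\sigma_\beta(s',U(s'))-\bar\sigma_\beta(s',U(s_0))\big)\,dW^\beta(s')\Big|
\]
satisfies $\E\mathcal E\leq C(1+|u_0|)\,th^{1/3}$. On $\{H^\beta<h\}$ we have $U^\beta(t)\leq\sqrt t\,\Gamma h^{1/3}$ by \eqref{nearboundary}. Markov's inequality now gives
\[
\p(H^\beta<h)\leq Cyh^{-1/6}+C(1+|u_0|)h^{1/3}y^{-1},
\]
and we optimize over $y$.
\end{proof}

The next lemma is the key step. Its constant must not depend on the starting points, because the initial data may have only two moments.

\begin{lemma}[Collision estimate]\label{lem:two}
Let $U$ and $\tilde U$ be admissible, possibly with different $x$ and $u_0$. Suppose that their driving noises are
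\[
\sqrt{1-\theta^2}\,W_0+\theta W_1\qquad\text{and}\qquad\sqrt{1-\theta^2}\,W_0+\theta\tilde W_1,
\]
where $\theta\in[0,1]$ and $W_0,W_1,\tilde W_1$ are independent Brownian motions in $\R^4$. Let $r$ be dyadic and let $h\in(0,1]^4$. Put $h_*=\min_\beta h_\beta$ and $I=\{\beta:th_\beta>r^2\}$. For an $r$-cube $A\subset\R_+^4$ let
\[
E_A(U)=\big\{U(t)\in A,\ H^\beta(U)\geq h_\beta\text{ for all }\beta\in I\big\}.
\]
Then
\begin{equation}\label{collision}
\sum_A\p\big(E_A(U)\cap E_A(\tilde U)\big)\leq C\,h_*^{-\eta}\prod_{\beta=1}^4\frac r{r+\theta\sqrt{th_\beta}} .
\end{equation}
\end{lemma}

\begin{proof}
The left hand side is at most $1$, and the factors with $\beta\notin I$ are at least $\frac12$. We may therefore assume that $I\neq\emptyset$, that $\theta>0$, and that
\[
v_0:=\frac{r^2}{2c_0^2\theta^2t}\leq1 .
\]

\emph{Step 1: reduction to two copies of one equation.}
The processes $U$ and $\tilde U$ are independent given $W_0$, so
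\[
\p\big(E_A(U)\cap E_A(\tilde U)\big)\leq\tfrac12\E\big[\p(E_A(U)\mid W_0)^2\big]+\tfrac12\E\big[\p(E_A(\tilde U)\mid W_0)^2\big].
\]
By symmetry it suffices to bound $\Pi=\sum_A\E[\p(E_A(U)\mid W_0)^2]$. This quantity depends only on the law of $(U,W_0)$.

The function $\hat\sigma_\beta=(\bar\sigma_\beta^2-c_0^2)^{1/2}$ is $C$-Lipschitz in $u$, because $|\bar\sigma_\beta|\geq2c_0$. With independent Brownian motions $W_0,W_2,W_3$, we may realize $U$ as the strong solution of
\begin{equation}\label{split}
dU^\beta=\bar b_\beta\,ds+\sqrt{1-\theta^2}\,\bar\sigma_\beta\,dW_0^\beta+\theta\hat\sigma_\beta\,dW_2^\beta+\theta c_0\,dW_3^\beta+d\ell^\beta .
\end{equation}
Indeed, put $dW_1^\beta=(\hat\sigma_\beta\,dW_2^\beta+c_0\,dW_3^\beta)/\bar\sigma_\beta$. Then $(W_0,W_1)$ is a Brownian motion in $\R^8$ by L\'evy's theorem, and pathwise uniqueness identifies the law of $(U,W_0)$.

Set $a=h_*^{\eta/2}$ and $\hat h_\beta=h_\beta\wedge a$, so that $\hat h_\beta\geq h_*$ and $\hat h_\beta\geq ah_\beta$. Let $U'$ solve \eqref{split} with the increments of $W_3$ after time $t(1-a)$ replaced by independent ones. Let $\mathcal G$ be generated by $W_0$, $W_2$ and $W_3|_{[0,t(1-a)]}$. The processes $U$ and $U'$ are i.i.d.\ given $\mathcal G$, so Jensen's inequality yields
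\begin{equation}\label{Pi}
\Pi\leq\sum_A\E\big[\p(E_A(U)\mid\mathcal G)^2\big]=\sum_A\p\big(E_A(U)\cap E_A(U')\big).
\end{equation}

\emph{Step 2: the difference of the two copies.}
For $s\in[1-a,1]$ let
\[
z(s)=\frac{U(ts)-U'(ts)}{c_0\theta\sqrt{2t}} .
\]
Then $z(1-a)=0$ and $dz^\beta=g_\beta\,ds+d\mathcal M^\beta+dk^\beta$, where the $\mathcal M^\beta$ are martingales and
\[
|g_\beta|\leq C|z|,\qquad d\langle\mathcal M^\beta,\mathcal M^{\beta'}\rangle=\delta_{\beta\beta'}(1+e_\beta)\,ds,\qquad 0\leq e_\beta\leq C|z|^2 .
\]
The process $k^\beta$ is continuous, and it is constant while both $U^\beta$ and $U'^\beta$ are positive. By \eqref{skorokhod}, BDG and Gr\"onwall's lemma,
\begin{equation}\label{zmoments}
\E|z(s)|^p\leq C_p\,a^{p/2}\qquad(p\geq2).
\end{equation}

Relabel the coordinates so that $I=\{1,\dots,n\}$ and the times $s_\beta=1-\hat h_\beta$ satisfy $s_1\leq\dots\leq s_n$. Put $s_{n+1}=1$. With $\inf\emptyset=\infty$, define the stopping time
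\[
\zeta=\min_{\beta\leq n}\,\inf\big\{s\in(s_\beta,1]:U^\beta(ts)\,U'^\beta(ts)=0\big\}.
\]
By \eqref{Pi},
\begin{equation}\label{Pi2}
\Pi\leq\p\big(\zeta>1,\ |z(1)|_\infty\leq\sqrt{v_0}\big).
\end{equation}

\emph{Step 3: adding the coordinates one at a time.}
Let $v(s)=v_0+1-s$. For $1\leq m\leq n$ and $s\in[s_m,s_{m+1}]$ define
\[
G_v^m(z)=v^{-m/2}\exp\Big(-\frac1{2v}\sum_{\beta\leq m}(z^\beta)^2\Big),\qquad F_m(s)=\sup_{v\geq v(s)}\E\big[1_{\{\zeta>s\}}G_v^m(z(s))\big].
\]
The functions $F_m$ are bounded. With $F_0=1$, we have
\begin{equation}\label{jump}
F_m(s_m)\leq v(s_m)^{-1/2}F_{m-1}(s_m).
\end{equation}
We claim that
\begin{equation}\label{claim}
F_m(s_{m+1})\leq C\big(1+F_m(s_m)\big).
\end{equation}

Fix $s\in[s_m,s_{m+1}]$ and $v\geq v(s)$, and let $w=w(s')=v+s-s'$, so that $w(s')\geq v(s')$. On the event $\{\zeta>s_m\}$, apply It\^o's formula to $G^m_{w(s')}(z(s'))$ for $s'\in[s_m,s\wedge\zeta]$. The processes $k^1,\dots,k^m$ are constant on this interval, and $\partial_vG_v^m=\frac12\Delta G_v^m$. The drift is therefore
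\[
\Theta=\sum_{\beta\leq m}\Big(g_\beta\,\partial_\beta G_w^m+\frac{e_\beta}2\,\partial_\beta^2G_w^m\Big)\leq C\,\frac{|z|^2}w\Big(1+\frac1w\sum_{\beta\leq m}(z^\beta)^2\Big)G_w^m(z).
\]
The stochastic integral is a martingale, and $G^m_w\geq0$. Hence
\begin{equation}\label{ito}
\E\big[1_{\{\zeta>s\}}G_v^m(z(s))\big]\leq F_m(s_m)+\int_{s_m}^s\E\big[1_{\{\zeta>s'\}}\Theta(s')\big]\,ds'.
\end{equation}

If $m=4$, then $\Theta\leq CG_{2w}^4(z)$, so the integrand in \eqref{ito} is at most $CF_4(s')$. Taking the supremum over $v$ and using Gr\"onwall's lemma gives \eqref{claim}.

If $m<4$, then $v(s')\geq ch_*$ on $[s_m,s_{m+1}]$. For $m<n$ this holds because $v(s')\geq\hat h_{m+1}\geq h_*$. For $m=n$ some coordinate lies outside $I$, so $h_*\leq r^2/t\leq2c_0^2v_0$. We use the bound $\Theta\leq C|z|^2w^{-1}G_{2w}^m(z)$ and separate the cases $|z|^2\leq\sqrt a$ and $|z|^2>\sqrt a$. This gives
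\[
\E\big[1_{\{\zeta>s'\}}\Theta(s')\big]\leq\frac{C\sqrt a}{v(s')}F_m(s')+Ch_*^{-5/2}\,\E\big[|z(s')|^21_{\{|z(s')|^2>\sqrt a\}}\big].
\]
By \eqref{zmoments}, the last expectation is at most $a^{-p/2}\E|z(s')|^{2+2p}\leq C_p\,h_*^{p\eta/4}$. With $p=10/\eta$, the second term is thus bounded by $C$. Moreover,
\[
\int_{s_m}^{s_{m+1}}\frac{\sqrt a}{v(s')}\,ds'\leq h_*^{\eta/4}\log\Big(1+\frac C{h_*}\Big)\leq C .
\]
Gr\"onwall's lemma again gives \eqref{claim}.

\emph{Step 4: conclusion.}
Since $v(s_m)=v_0+\hat h_m\leq2$, inequalities \eqref{jump} and \eqref{claim} imply
\[
F_n(1)\leq C\prod_{\beta\leq n}(v_0+\hat h_\beta)^{-1/2}.
\]
On the event in \eqref{Pi2} we have $G_{v_0}^n(z(1))\geq e^{-2}v_0^{-n/2}$. Using $\hat h_\beta\geq ah_\beta$, we obtain
\[
\Pi\leq C\prod_{\beta\leq n}\Big(\frac{v_0}{v_0+\hat h_\beta}\Big)^{1/2}\leq Ca^{-2}\prod_{\beta\in I}\frac r{r+\theta\sqrt{th_\beta}} .
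\]
As $a^{-2}=h_*^{-\eta}$, this proves \eqref{collision}.
\end{proof}

\section{Convergence of empirical measures}\label{sec:upper}

In this section we prove Theorem \ref{thm:upper}. We fix $t\in(0,T]$ and split
\begin{equation}\label{triangle}
\w_1(f_{N,M},f)\leq\w_1(f_{N,M},\bar f_{N,M})+\w_1(\bar f_{N,M},\bar f_N)+\w_1(\bar f_N,f),
\end{equation}
all measures being taken at time $t$. Only the middle term requires further work. For dyadic $r$, let $\mathcal D_r$ be the set of $r$-cubes of $\R_+^{d+4}$ which do not contain the origin, and let
\[
D_r=\sum_{F\in\mathcal D_r}\E\big|\bar f_{N,M}(F)-\bar f_N(F)\big|\leq2 .
\]
We use the following form of the multiscale bound of \cite{DSS,FG}:
\begin{equation}\label{multiscale}
\E\big[\w_1(\bar f_{N,M},\bar f_N)\big]\leq\sqrt{d+4}\,\sum_{r\in2^{\Z}}rD_r .
\end{equation}
To prove it, let $\pi_r(y)$ be the lower corner of the $r$-cube containing $y$. For a $1$-Lipschitz function $\varphi$, write $\varphi(y)-\varphi(0)=\sum_r[\varphi(\pi_ry)-\varphi(\pi_{2r}y)]$. The term of index $r$ is constant on $r$-cubes, is bounded by $\sqrt{d+4}\,r$, and vanishes on the cube containing the origin. Kantorovich duality gives \eqref{multiscale}.

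\begin{lemma}[Estimate at a single scale]\label{lem:scale}
Let $\lambda_r=1+\sqrt t/r$ and
\[
A_r=\frac1{Mr^4}\Big(\frac1{Nr^d}+\frac1N+\omega_d\big(\epsilon/\sqrt t\big)\Big),\qquad B_r=\frac{\iota\,\lambda_r}{M(r+\sqrt t)^4}.
\]
Then
\begin{equation}\label{scale}
D_r\leq CA_r^{2/7}+C\log^4(2\lambda_r)\,B_r^\gamma\qquad\text{and}\qquad D_r\leq C\Big(A_r+\frac\iota{Mr^4}\Big)^{2/7}.
\end{equation}
\end{lemma}

The idea of the proof is that a coordinate which has recently vanished is poorly spread out, but is also confined to a short interval. These two effects cancel.

\begin{proof}
\emph{Step 1: classes of particles.}
To a particle $\bar u=\bar u_{ik}$ we assign a class $\kappa=(R,S,h)$, made of dyadic numbers $R,S\geq1$ and $h_1,\dots,h_4\leq1$, as follows:
\begin{itemize}
\item $R\leq1+|\bar u(0)|<2R$;
\item $S$ is the smallest dyadic number with $S\geq1$ and $\Gamma(\bar u)\leq SR$;
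\item $h_\beta$ is the largest dyadic number not exceeding $\max\{H^\beta(\bar u),\,1\wedge(r^2/t)\}$.
\end{itemize}
If $th_\beta>r^2$, then $H^\beta\geq h_\beta$. If $h_\beta<1$, then $H^\beta<2h_\beta\leq1$ and $r^2<2th_\beta$. Also $1/h_*\leq2\lambda_r^2$, so $h$ takes at most $C\log^4(2\lambda_r)$ values.

Let $m_\kappa$ be the maximum over $i$ of the probability that $\bar u_{i1}$ has class $\kappa$. Conditioning on the initial value and using (H3) and Lemma \ref{lem:one}, we get
\begin{equation}\label{mass}
m_\kappa\leq CR^{-q}\min\big\{S^{-48},\,R^{1/2}h_*^{1/12}\big\}.
\end{equation}
Let $\mu_\kappa$ be the part of $\bar f_{N,M}$ carried by the particles of class $\kappa$, and let $D_r^\kappa=\sum_{F\in\mathcal D_r}\E|\mu_\kappa(F)-\E\mu_\kappa(F)|$. Then $D_r\leq\sum_\kappa D_r^\kappa$ and $D_r^\kappa\leq2m_\kappa$.

Put $C_0=2+\sqrt T$. By the definition of $\Gamma$ and by \eqref{nearboundary}, a particle of class $\kappa$ lies at time $t$ in the box $\prod_\beta[0,w_\beta]$, where
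\[
w_\beta=C_0SR\quad\text{if }h_\beta=1,\qquad w_\beta=\sqrt t\,SR\,(2h_\beta)^{1/2-\eta}\leq C_0SR\quad\text{if }h_\beta<1 .
\]
If $r>C_0SR$, then $\mu_\kappa$ is supported in the $r$-cube containing the origin, and $D_r^\kappa=0$. We therefore assume $r\leq C_0SR$. Then $r\leq w_\beta$ for every $\beta$, so the number $n_\kappa$ of $r$-cubes of $\R_+^4$ meeting the box satisfies
\begin{equation}\label{count}
n_\kappa\leq16\prod_\beta\frac{w_\beta}r\leq C\Big(\frac{SR}r\Big)^4 .
\end{equation}

\emph{Step 2: the variance of one class.}
Let $p_{ij}$ be the probability that $\bar u_{i1}$ and $\bar u_{j1}$ both have class $\kappa$ and lie in the same $r$-cube at time $t$. The measure $\mu_\kappa$ is supported in a fixed family of at most $(r\wedge1)^{-d}n_\kappa$ cubes. Two particles $\bar u_{ik}$ and $\bar u_{jm}$ are independent unless $k=m$ and $i\sim j$. By the Cauchy--Schwarz inequality,
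\begin{equation}\label{variance}
(D_r^\kappa)^2\leq\frac{n_\kappa}{(r\wedge1)^d}\sum_F\operatorname{Var}\mu_\kappa(F)\leq\frac1{MN^2(r\wedge1)^d}\sum_{\substack{i\sim j\\ |X_i-X_j|_\infty<r}}n_\kappa\,p_{ij}.
\end{equation}
Conditioning on the initial data and applying Lemma \ref{lem:two} gives
\[
p_{ij}\leq CR^{-q}h_*^{-\eta}\prod_\beta\frac r{r+\theta_{ij}\sqrt{th_\beta}} .
\]
The function $y\mapsto y/(r+\theta y)$ is increasing and $t\leq T$. So, for both $h_\beta=1$ and $h_\beta<1$,
\[
\frac{w_\beta}{r+\theta\sqrt{th_\beta}}\leq\frac{CSR\,h_\beta^{-\eta}}{r+\theta\sqrt t}.
\]
Together with \eqref{count}, this yields
\begin{equation}\label{cancel}
n_\kappa\,p_{ij}\leq CR^{4-q}S^4h_*^{-5\eta}\,(r+\theta_{ij}\sqrt t)^{-4}.
\end{equation}

For the far pairs, those with $|X_i-X_j|>2\epsilon$, we also need decay in $S$. Here $\theta_{ij}=1$. We have $h_*^{-5\eta}\leq C\lambda_r^{1/10}$, and $p_{ij}\leq m_\kappa$. Combining \eqref{mass}, \eqref{count} and \eqref{cancel}, and using $\min\{x,y\}\leq x^{7/8}y^{1/8}$, we find
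\begin{equation}\label{far}
n_\kappa\,p_{ij}\leq\frac{CR^{4-q}S^4}{(r+\sqrt t)^4}\min\big\{\lambda_r^{1/10},\,S^{-48}\lambda_r^4\big\}\leq\frac{CR^{4-q}S^{-2}\lambda_r}{(r+\sqrt t)^4}.
\end{equation}

\emph{Step 3: summing over the grid.}
For every nonincreasing function $g\geq0$,
\begin{equation}\label{lattice}
\frac1N\sum_{j\neq i}g(|X_i-X_j|_\infty)\leq C\int_0^\infty g(y)\,y^{d-1}\,dy .
\end{equation}
Fix $i$, and let $\Sigma$ be the sum of $(r+\theta_{ij}\sqrt t)^{-4}$ over those $j\neq i$ with $|X_i-X_j|\leq2\epsilon$ and $|X_i-X_j|_\infty<r$. For $r\leq1$, \eqref{theta} and \eqref{lattice} give
\[
\frac\Sigma{Nr^d}\leq\frac C{r^4}\int_0^1\Big(1+\frac{y\sqrt t}\epsilon\Big)^{-4}y^{d-1}\,dy\leq\frac C{r^4}\,\omega_d\big(\epsilon/\sqrt t\big).
\]
For $r>1$ we have $\Sigma/N\leq C\epsilon^dr^{-4}\leq Cr^{-4}\omega_d(\epsilon/\sqrt t)$. The diagonal term $j=i$ accounts for the other two terms in $A_r$. Far pairs occur in \eqref{variance} only if $\iota=1$, and by \eqref{lattice} each $i$ belongs to at most $CN(r\wedge1)^d$ of them. Using \eqref{cancel} for the near pairs and \eqref{far} for the far pairs, we conclude that
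\begin{equation}\label{oneclass}
D_r^\kappa\leq C\min\Big\{m_\kappa,\big(R^{4-q}S^4h_*^{-5\eta}A_r\big)^{1/2}\Big\}+C\min\Big\{m_\kappa,\,S^{-1}\big(R^{4-q}B_r\big)^{1/2}\Big\}.
\end{equation}

\emph{Step 4: summing over the classes.}
Since $q\geq2$, \eqref{mass} gives $m_\kappa\leq CR^{-7/4}S^{-24}h_*^{1/24}$. By $\min\{x,y\}\leq x^{3/7}y^{4/7}$, the first term in \eqref{oneclass} is at most
\[
CR^{-5/28}S^{-64/7}h_*^{1/280}A_r^{2/7}.
\]
At most $4(l+1)^3$ vectors $h$ have $h_*=2^{-l}$. The sum of these terms over all classes is therefore at most $CA_r^{2/7}$.

For the second term we use $m_\kappa\leq CR^{-q}S^{-1}$ and
\[
\sum_{R\geq1\text{ dyadic}}\min\big\{R^{-q},(R^{4-q}B)^{1/2}\big\}\leq CB^\gamma\qquad(B>0).
\]
For $q>4$ this follows by summing the second entries. For $q<4$ it follows by splitting the sum at $R=B^{-1/(q+4)}$. Summing next over $S$ and $h$ proves the first inequality in \eqref{scale}.

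For the second inequality, use \eqref{cancel} for the far pairs as well. This removes the last term of \eqref{oneclass} and replaces $A_r$ by $A_r+\iota/(Mr^4)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:upper}}]
For $p>1$ and $r_0>0$ we have $\sum_{r\in2^{\Z}}r\min\{1,(r_0/r)^p\}\leq C_p\,r_0$. Since $4\cdot\frac27>1$, it follows that
\[
\sum_rr\min\{1,A_r^{2/7}\}\leq C\bigg(\frac1{(MN)^{1/(d+4)}}+\frac1{(MN)^{1/4}}+\Big(\frac{\omega_d(\epsilon/\sqrt t)}M\Big)^{1/4}\bigg).
\]
The middle term is no larger than the first. Since $\frac14<\gamma<1$, splitting the sum at $r=\sqrt t$ gives
\[
\sum_rr\log^4(2\lambda_r)\,B_r^\gamma\leq C\iota\sqrt t\,(Mt^2)^{-\gamma}.
\]
If we use the second inequality in \eqref{scale} instead of the first, this last quantity is replaced by $C\iota M^{-1/4}$. By \eqref{multiscale} and $D_r\leq2$, the expectation of the middle term in \eqref{triangle} satisfies the bound in the theorem.

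The last term in \eqref{triangle} is bounded in \eqref{holder}. The first is at most $\frac1{MN}\sum_{i,k}|u_{ik}(t)-\bar u_{ik}(t)|$, whose expectation is controlled by Theorem \ref{thm:particles}. The resulting terms are absorbed, because
\[
(\epsilon^d/M)^{1/2}\leq C\big(\omega_d(\epsilon/\sqrt t)/M\big)^{1/4},\qquad M^{-1/2}\leq C\min\big\{M^{-1/4},\sqrt t\,(Mt^2)^{-\gamma}\big\}
\]
for $t\leq T$.
\end{proof}

\section{Lower bounds and optimality of the rate}\label{sec:lower}

In this last section $t>0$ is fixed, and the constants may depend on it. We write $Z^r$ for the open $r$-neighbourhood of a set $Z$, and $|Z|$ for its Lebesgue measure. The main tool is a volume argument in the spirit of \cite{Dudley}.

\begin{lemma}\label{lem:volume}
Under (H1)--(H3) there is $c_1>0$ with the following property. Let $r>0$, and let $Z\subset\R^{d+4}$ be a random set which always satisfies $|Z^r|\leq c_1$. Suppose that each point $(X_i,u_{ik}(t))$ lies in $Z$ with probability at least $7/8$. Then $\E[\w_1(f_{N,M}(t),f(t))]\geq r/8$.
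\end{lemma}

\begin{proof}
Let $\bar u$ solve \eqref{MV} at $x$ with initial law $f_0(x)$. By Lemma \ref{lem:one} there is $h_0\in(0,1]$, independent of $x$, such that $\p(\min_\beta H^\beta(\bar u)<h_0)\leq\frac14$. Let
\[
\nu_x=\p\big(\bar u(t)\in\cdot\,,\ \textstyle\min_\beta H^\beta(\bar u)\geq h_0\big).
\]
Apply Lemma \ref{lem:two}, with $\theta=1$ and all $h_\beta=h_0$, to two independent copies of $\bar u$, conditionally on their initial values. For every dyadic $s$ we get $\sum_A\nu_x(A)^2\leq Cs^4$, where the sum is over the $s$-cubes. The averages of $\nu_x$ over these cubes are thus bounded in $L^2(\R^4)$. Letting $s\to0$, we see that $\nu_x$ has a density with $L^2$ norm at most $C$. Hence $f(t)(O)\leq\frac14+C|O|^{1/2}$ for every Borel set $O\subset\R^{d+4}$. Choose $c_1$ so that this is at most $\frac12$ when $|O|\leq c_1$.

By Markov's inequality, $f_{N,M}(t)(Z)\geq\frac34$ with probability at least $\frac12$. On this event, every coupling of $f_{N,M}(t)$ and $f(t)$ moves a mass of at least $\frac14$ from $Z$ to the complement of $Z^r$. The distance is then at least $r/4$.
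\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
The test function $\dist(x,\{X_1,\dots,X_N\})$ gives the lower bound $cN^{-1/d}$. Next let $Z$ be the support of $f_{N,M}(t)$. Then $|Z^r|\leq CMNr^{d+4}$, so Lemma \ref{lem:volume} applies with $r=c(MN)^{-1/(d+4)}$. This proves \eqref{low1}.

We turn to \eqref{low2}. The second moments of the particles are bounded by $C$, by Theorem \ref{thm:particles}. The equations for $u_{ik}$ and $u_{jk}$ contain the same empirical measure, and $W_{ik}^\beta-W_{jk}^\beta$ has quadratic variation $2\theta_{ij}^2s$ at time $s$. Using (H1) with $\alpha=1$, \eqref{theta}, \eqref{skorokhod}, BDG and Gr\"onwall's lemma, we get
\begin{equation}\label{slope}
\E|u_{ik}(t)-u_{jk}(t)|^2\leq C|X_i-X_j|^2/\epsilon^2 .
\end{equation}

Let $r\in(0,1]$. Put $s=r\epsilon$ if $d\leq4$, and $s=r$ if $d\geq5$. Cover $Q$ with at most $(2/s)^d$ disjoint cubes $J$ of side $s$. Keep those which contain a grid point, and choose one such point $X_{i(J)}$ in each. Let
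\[
Z=\bigcup_{J,k}J\times\big\{u:|u-u_{i(J)k}(t)|\leq Ks/\epsilon\big\}.
\]
By \eqref{slope}, each particle lies in $Z$ with probability at least $7/8$ if the constant $K$ is large. Since $s\leq r\leq s/\epsilon$,
\[
|Z^r|\leq CMs^{-d}r^d(s/\epsilon)^4=CMr^4\epsilon^{-(d\wedge4)}.
\]
Lemma \ref{lem:volume} therefore applies with $r=c(\epsilon^{d\wedge4}/M)^{1/4}$.
\end{proof}

To produce the logarithm in dimension four we need a function with small projections in many directions. The following is a version of the known construction of thin Besicovitch sets \cite{Keich,Bishop}. We include the short proof.

\begin{lemma}\label{lem:kakeya}
Let $S\geq1$ and let $n\geq1$ be an integer. There is a $1$-periodic Borel function $g$, with $|g|\leq5S$, such that for every $a\in[-S,S]$ the set $\{g(y)+ay:0\leq y<2\}$ is covered by at most $2^{n+1}$ intervals of total length at most $24S/n$.
\end{lemma}

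\begin{proof}
Put $a_j=-S+2Sj/n$. For $y\in[0,1)$ with binary digits $y_j$, let $g(y)=-\sum_{j\geq1}a_jy_j2^{-j}$. Then $|g|\leq\sum_j(S+2Sj)2^{-j}=5S$. Given $a$, choose $l\in\{0,\dots,n\}$ with $|a-a_l|\leq2S/n$. We have
\[
g(y)+ay=\sum_{j\geq1}(a-a_j)y_j2^{-j}.
\]
The sum of the first $l$ terms takes at most $2^l$ values. The remainder is at most $\frac{2S}n\sum_{j>l}(j-l+1)2^{-j}=\frac{6S}n2^{-l}$ in absolute value. So the image of $[0,1)$ is covered by $2^l$ intervals of total length $12S/n$. The image of $[1,2)$ is a translate of it.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:optimal}}]
It suffices to find initial data for each of the four terms separately. The particles are reflected Brownian motions, and we denote their semigroup by $P_t$. A coordinate started at $y\geq0$ has at time $t$ the law of $|y+\sqrt t\,\mathcal N|$, with $\mathcal N$ standard normal. Its mean $\psi(y)$ is strictly increasing and satisfies $\psi'\geq c$ on $[1,\infty)$. Let $e_1,\dots,e_4$ be the standard basis of $\R^4$.

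\emph{Step 1: the term $N^{-\alpha/d}$.}
Let $f_0(x)$ be the Dirac mass at $(1+\dist(x,\{X_1,\dots,X_N\})^\alpha)\,e_1$. Testing against the coordinate $u^1$ gives
\[
\E\w_1\geq\int_Q\big[\psi\big(1+\dist(x,\{X_1,\dots,X_N\})^\alpha\big)-\psi(1)\big]\,dx\geq cN^{-\alpha/d}.
\]

\emph{Step 2: the term $M^{-\gamma}$.}
Let $u_{ik}(0)=\xi_ke_1$, with $\xi_k$ independent and uniform on $\{0,1\}$. Testing against $u^1$ and conditioning on the $\xi_k$, we get
\begin{equation}\label{half}
\E\w_1\geq(\psi(1)-\psi(0))\,\E\Big|\frac1M\sum_k\xi_k-\frac12\Big|\geq cM^{-1/2}.
\end{equation}
These data are admissible for every $q$, and they settle the case $q>4$.

For $q<4$, let $R=KM^{1/(q+4)}$ with $K\geq1$, and let $O=(R,2R)^4$. Take $u_{ik}(0)=\xi_k$, where the $\xi_k$ are independent, uniform on $O$ with probability $R^{-q}$, and zero otherwise. Then $\E|\xi_k|^q\leq4^q$. Use the random test function $\varphi(u)=\dist(u,O^c\cup\{\xi_1,\dots,\xi_M\})$. Conditionally on the $\xi_k$,
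\[
\E[\w_1\mid\xi]\geq\int P_t\varphi\,df_0-\frac1M\sum_kP_t\varphi(\xi_k).
\]
We have $|P_t\varphi-\varphi|\leq C$, and $P_t\varphi(0)\leq CR^{-q}$ because $\varphi(u)\leq(u^1-R)^+$. So the last average has expectation at most $CR^{-q}$.

If $n$ of the $\xi_k$ lie in $O$, a volume count shows that $\varphi\geq cR(n+1)^{-1/4}$ on half of $O$. By Jensen's inequality, the expected average of $\varphi$ over $O$ is at least $cR(1+MR^{-q})^{-1/4}\geq cK$. Thus $\E\w_1\geq(cK-C)R^{-q}$, with $c$ and $C$ independent of $K$. A large constant $K$ gives the lower bound $cM^{-q/(q+4)}$.

\emph{Step 3: the other two terms, except for the logarithm.}
For zero initial data, Theorem \ref{thm:lower} applies with $\alpha=1$. It gives the second term, and also the third when $d\neq4$. If $d=4$ and $M\leq\epsilon^{-3}$, then $\omega_4(\epsilon)\leq\epsilon^3\leq1/M$, and the third term is covered by \eqref{half}.

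\emph{Step 4: the case $d=4$ and $M\geq\epsilon^{-3}$.}
Let $r=c_2(\omega_4(\epsilon)/M)^{1/4}$, where $c_2\in(0,1]$ will be chosen last. Then $r/\epsilon\leq\sqrt\epsilon$. Cover $Q$ with at most $(2/r)^4$ cubes $J=x_J+r[0,1)^4$, with $x_J\in r\Z^4$.

The field $y\mapsto W_k^\epsilon(\epsilon y,t)$ is stationary and smooth in mean square, and its law does not depend on $\epsilon$. As $\rho$ is radial, the matrix $G=G_{J,k}=\epsilon D_xW_k^\epsilon(x_J,t)$ has i.i.d.\ non-degenerate Gaussian entries. Almost surely there is a unique $\lambda\in\R^4$ with
\[
\lambda\cdot e_1=1,\qquad \lambda\cdot Ge_2=\lambda\cdot Ge_3=\lambda\cdot Ge_4=0 .
\]
Call $(J,k)$ \emph{good} if $\|G\|\leq S$ and $|\lambda\cdot Ge_1|\leq S$. Fix a constant $S\geq1$ for which this has probability at least $23/24$.

Let $g$ be given by Lemma \ref{lem:kakeya} with $n=\lceil\frac14\log_2(e/\epsilon)\rceil$. With $\xi_k$ independent and uniform on $[0,1)$, take $u_{ik}(0)=u_k(X_i,0)$, where
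\[
u_k(x,0)=u_*+\frac r\epsilon\,g\Big(\frac{x^1}r+\xi_k\Big)e_1,\qquad u_*=(K,K,K,K).
\]
The constant $K>5S$ is chosen so large that a particle reaches the boundary before time $t$ with probability at most $1/24$. These data are bounded and their law does not depend on $x$, so (H3) holds.

Let $X_i=x_J+ry$ with $y\in[0,1)^4$. If $u_{ik}$ does not reach the boundary, Taylor's formula gives
\[
u_{ik}(t)=u_*+W_k^\epsilon(x_J,t)+\frac r\epsilon\big(Gy+g(y^1+\xi_k)e_1+\mathcal E_{ik}\big),
\]
where the remainder satisfies $\|\mathcal E_{ik}\|_{L^2}\leq Cr/\epsilon\leq C\sqrt\epsilon$. Choose $\delta=C\sqrt\epsilon\geq\epsilon$ such that $\p(|\mathcal E_{ik}|\geq\delta)\leq1/24$. Define
\[
\mathcal K_{J,k}=\big\{Gy+g(y^1+\xi_k)e_1:y\in[0,1)^4\big\},\qquad Z=\bigcup_{(J,k)\text{ good}}J\times\Big(u_*+W_k^\epsilon(x_J,t)+\frac r\epsilon\,\mathcal K_{J,k}^{\delta}\Big).
\]
Each particle lies in $Z$ with probability at least $7/8$.

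It remains to estimate $|Z^r|$. Let $(J,k)$ be good and put $a=\lambda\cdot Ge_1$. Then
\[
\lambda\cdot\big(Gy+g(y^1+\xi_k)e_1\big)=g(y^1+\xi_k)+a(y^1+\xi_k)-a\xi_k .
\]
Since $|\lambda|\geq1$, Lemma \ref{lem:kakeya} shows that the orthogonal projection of $\mathcal K_{J,k}^{2\delta}$ onto the line $\R\lambda$ has length at most
\[
24S/n+2^{n+3}\delta\leq C/\log(e/\epsilon).
\]
The set $\mathcal K_{J,k}^{2\delta}$ lies in a ball of radius $C$, so its volume is at most $C/\log(e/\epsilon)$ as well. As $r\leq\delta r/\epsilon$, we conclude that
\[
|Z^r|\leq\sum_{(J,k)\text{ good}}|J^r|\,\Big(\frac r\epsilon\Big)^4\big|\mathcal K_{J,k}^{2\delta}\big|\leq\frac{CMr^4}{\epsilon^4\log(e/\epsilon)}=Cc_2^4 .
\]
For small $c_2$, Lemma \ref{lem:volume} gives $\E\w_1\geq r/8$. This is the third term, and the proof is complete.
\end{proof}

\begin{remark}
The data in Steps 1--3 come from random fields which are uniformly bounded in $C^\alpha(Q;L^2(\Omega))$. For $d\neq4$, the rate is therefore optimal within the smaller class of initial data of \cite{CCS}.

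When $d=4$ and $\alpha<1$, the logarithm cannot be removed in that class either. In the initial data of Step 4, replace $g$ by a smooth periodic function $\tilde g$ with $|\tilde g|\leq5S$ and $\|\tilde g-g\|_{L^2(0,1)}\leq\sqrt\epsilon$. The difference is absorbed in $\mathcal E_{ik}$. The $\alpha$-H\"older seminorm of the new data is at most $C(\epsilon)\,r^{1-\alpha}$, which is at most $1$ once $M$ is large in terms of $\epsilon$.
\end{remark}

\end{document}
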